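\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\TM}{\operatorname{TM}}

\begin{document}

\title{Huibregtse's Elementary Components Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $0$. Huibregtse found seven generically smooth elementary components of Hilbert schemes of points of $\mathbb{A}^5_K$ and $\mathbb{A}^6_K$, by computing tangent spaces on a machine. We prove the existence, generic smoothness, and dimension of all seven by hand, using linear algebra and unique factorization. The argument for the two smallest examples applies to the ideals of shape $(n,\kappa,2,s)$ whenever $n$ exceeds an explicit bound.
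\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$, $R=K[x_1,\dots,x_n]$, $\m=(x_1,\dots,x_n)$, and $H^{\mu}$ is the Hilbert scheme of $\mu$ points of $\mathbb{A}^n_K$. An irreducible component of $H^\mu$ is \textbf{elementary} if each subscheme it parameterizes has a single point of support. An ideal $I$ is \textbf{generic} if $[I]$ is a smooth point of $H^\mu$ and lies on an elementary component.

The first explicit generic ideals with $\mu>1$, due to Iarrobino and Emsalem \cite{IE}, were homogeneous. Huibregtse \cite{H1} then found seven families of inhomogeneous ones. For each family his proof ends with a machine computation of a tangent space, the largest being a rank computation in $7526$ unknowns. We give a proof of his result that needs no such computation, and no border basis schemes or obstruction theory.

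\begin{rem}
The strategy of matching a family against a tangent space comes from \cite{IE}, and the family in Section \ref{sec:locus} is essentially that of \cite[Sec.\ 5]{H1}. Huibregtse simplified the construction of such families in \cite{H2}. Jelisiejew \cite{J} replaced it by a criterion on negative tangents, and we borrow from him the idea of filtering the tangent space of an inhomogeneous ideal. Both approaches leave a tangent space to be computed in each example; see \cite{GGGL} for many further components found with computer assistance. Negative tangents have been determined for infinite families of homogeneous ideals in \cite{Sh,J,SS}, but we know of no earlier computer-free treatment of the examples of \cite{H1}. Our use of connected graphs of monomials is akin to Haiman's calculus of arrows \cite{Hai}.
\end{rem}

\subsection{The smallest example}
Let $J=(x_1,x_2,x_3)\m+(x_4,x_5)^3\subseteq K[x_1,\dots,x_5]$. Its minimal generators are twelve quadrics and four cubics. A linear map $\gamma$ from the span of the quadrics to the span of the cubics gives an ideal $I$ of colength $13$, generated by $\m J$ and the polynomials $q-\gamma(q)$.

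We assign weights to monomials so that all sixteen generators have weight $1$. This is not a grading of the ring $R$, but it degenerates the \emph{module} $R$ to $(x_1,x_2,x_3)\oplus K[x_4,x_5]$ and makes $I$ homogeneous. A formal argument shows that only tangent vectors of degree $-1$ need attention. Since $x_1,x_2,x_3$ kill the second summand, multiplying by them determines the first component of such a vector. What remains is a linear map $\psi$ from binary quartics to binary cubics with $x_5\psi(x_4u)=x_4\psi(x_5u)$ for all $u$. Such a map is multiplication by a polynomial of degree $-1$, so it is zero.

\subsection{Summary of examples}
Let $\mathbf e=(e_1,\dots,e_n)$ be a non-decreasing sequence of positive integers with $e_1=e_2<e_{n-1}=e_n$. Put
\[
J=x_1\m^{e_1}+\dots+x_n\m^{e_n},\qquad
\GG=\{\,I \mid \m J\subseteq I\subseteq J,\ \dim_K J/I=\tau\,\}.
\]
Then $\GG$ is a Grassmannian of dimension $\lambda\tau$, where $\lambda=\dim_K I/\m J$. Each of the seven families of \textbf{distinguished} ideals in \cite[Sec.\ 8]{H1} is a dense open subset of such a Grassmannian (Section \ref{ssec:dist}). Their data are as follows; the number $\sigma$ is defined in Section \ref{ssec:trivial}.
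\[
\begin{array}{clcccccc}
 &\text{Label in \cite{H1}}&\mathbf e&\mu&\lambda&\tau&\sigma&\lambda\tau+\sigma\\ \hline
1&(1,5,3,4,0)&(1,1,1,2,2)&13&12&4&3\cdot3+2&59\\
2&(1,5,3,4,5,6,0)&(1,1,1,4,4)&24&12&6&3\cdot10+2&104\\
3&(1,6,6,10,0)&(1,1,1,2,2,2)&23&15&10&3\cdot4+3&165\\
4&(1,6,21,10,15,0)&(2,2,2,3,3,3)&53&46&15&3\cdot4+3&705\\
5&(1,6,10,10,5,0)&(1,1,2,2,3,3)&32&21&11&2\cdot8+2\cdot3+2&255\\
6&(1,6,10,10,5,0)&(1,1,1,3,3,3)&32&21&9&3\cdot10+3&222\\
7&(1,6,10,10,5,0)&(1,1,1,2,4,4)&32&17&10&3\cdot11+6+2&211
\end{array}
\]

\begin{thm}[Huibregtse]\label{thm:main}
For each row of the table, $\GG$ lies on an elementary component of $H^\mu$ of dimension $\lambda\tau+\sigma$, and $H^\mu$ is smooth at a general point of $\GG$. In particular, a sufficiently general distinguished ideal is generic.
\end{thm}

\subsection{An infinite family}
The distinguished ideals of shape $(n,\kappa,2,s)$ correspond to $\mathbf e=(1,\dots,1,s-1,\dots,s-1)$, with $\kappa$ entries equal to $s-1$, and $\tau=\binom{\kappa+s-1}{s}$. Conjecture 1.4 of \cite{H1} says that for large $n$ these shapes pass a numerical test designed to predict genericity. Our proof for rows 1 and 2 gives the predicted genericity.

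\begin{thm}\label{thm:family}
Let $n>\kappa\ge2$, $s\ge3$, and $\binom{n-\kappa+1}{2}\ge\binom{\kappa+s-1}{s}$. Then a general distinguished ideal of shape $(n,\kappa,2,s)$ is generic, and its component has dimension
\[
\left[\binom{n+1}{2}-\binom{\kappa+1}{2}\right]\binom{\kappa+s-1}{s}+(n-\kappa)\binom{\kappa+s-2}{\kappa}+\kappa .
\]
\end{thm}

\subsection{Overview of paper}
Section \ref{sec:dist} introduces the weights. Sections \ref{sec:tangent} and \ref{sec:locus} reduce both theorems to finding one ideal in $\GG$ with no unexpected tangent vector of degree $-1$. Section \ref{sec:minusone} eliminates the front variables from that problem, and Section \ref{sec:examples} supplies the ideals.

\section{Distinguished ideals}\label{sec:dist}

\subsection{The distinguished locus}\label{ssec:dist}
Divide the minimal monomial generators of $J$ into a set $\LM$ of $\lambda$ leading monomials and a set $\TM$ of $\tau$ trailing monomials. Let $\mathcal O$ consist of $\TM$ and the monomials outside $J$, and let $\partial\mathcal O=(\bigcup_i x_i\mathcal O)\setminus\mathcal O$. A distinguished ideal is generated by $\partial\mathcal O\setminus\LM$ and by polynomials $b-N_b$, one for each $b\in\LM$, with $N_b$ in the span of $\TM$.

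The quotient by this ideal is spanned by $\mathcal O$, since the span of $\mathcal O$ there contains $1$ and is stable under every $x_i$. The ideal is also contained in $(b-N_b\mid b\in\LM)+\m J$, which has colength $|\mathcal O|$. Hence the two ideals are equal, and the distinguished ideals form a standard affine chart of $\GG$.

In the examples of \cite{H1}, $\TM$ consists of the generators whose first variable $x_i$ has $i\ge4$ (rows 1--5), $i\in\{3,5,6\}$ (row 6), or $i\in\{3,4\}$ (row 7). The label in the table counts the monomials of $\mathcal O$ by degree.

\subsection{Weights}
For a monomial $m\neq1$ let $e(m)=\min\{e_i : x_i\mid m\}$, and let $e(1)=e_n$. The \textbf{weight} of $m$ is
\[
\wt(m)=\deg m-e(m).
\]
Let $M_k$ be the span of the monomials of weight $k$. Then $J=\bigoplus_{k\ge1}M_k$ and $\m J=\bigoplus_{k\ge2}M_k$. So the ideals in $\GG$ are the spaces $I=W\oplus\m J$, where $W\subseteq M_1$ has codimension $\tau$.

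Multiplication by $x_i$ raises the weight of $m$ by exactly $1$ if $e_i\ge e(m)$, and by more otherwise. The associated graded module $M=\bigoplus_k M_k$ is therefore the vector space $R$ with the action
\[
x_i\cdot m=\begin{cases}x_im&\text{if }e_i\ge e(m),\\0&\text{otherwise.}\end{cases}
\]
\emph{A dot denotes this action, and juxtaposition denotes the product in $R$.}

Let $V$ be the space of linear forms. Let $X$ be the span of the \textbf{front variables}, those with $e_i=e_1$, and let $V'$ be the span of the others. Let $Y\subseteq V'$ be the span of the \textbf{back variables}, those with $e_i=e_n$. We write $S^dE$ for the forms of degree $d$ in a subspace $E\subseteq V$. There is a decomposition of modules
\[
M=M^X\oplus M',\qquad M^X=XR,\qquad M'=K[V'],\qquad X\cdot M'=0 .
\]
We mark components in $M^X$ with a superscript $X$. The action on $M^X$ is the ordinary product, and so is the action of $Y$ on all of $M$. Dividing a monomial by its last variable shows that $V\cdot M_k=M_{k+1}$ for $k\ge1$.

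\subsection{The ideals to be tested}\label{ssec:test}
Choose a subspace $W'\subseteq M'_1$ of codimension $\tau$ and a linear map $\gamma\colon M_1^X\to M'_1$. From now on
\[
\widetilde m=m-\gamma(m),\qquad W=W'\oplus\{\widetilde m\mid m\in M_1^X\},\qquad I=W\oplus\m J\in\GG .
\]
We write $N$ for $I$ regarded as a graded submodule of $M$. If $V\cdot W=M_2$, then $W$ generates $N$.

\section{The tangent space at $[I]$}\label{sec:tangent}

\subsection{An upper bound}
The tangent space to $H^\mu$ at $[I]$ is $\TT_{[I]}=\Hom_R(I,R/I)$ \cite[Sec.\ 2]{Har}. Let $\TT_d$ be the space of module homomorphisms $N\to M/N$ of degree $d$.

\begin{lem}\label{lem:upper}
The lowest homogeneous component of an element of $\TT_{[I]}$ lies in some $\TT_d$, and
\[
\dim\TT_{[I]}\le\lambda\tau+\sum_{d<0}\dim\TT_d .
\]
\end{lem}

\begin{proof}
Both $I$ and $R/I$ are graded by weight as vector spaces. Any $\varphi\in\TT_{[I]}$ kills $I^2$, so it is a finite sum of homogeneous linear maps. Let $\varphi_d$ be the lowest one. Taking lowest terms in $\varphi(x_if)=x_i\varphi(f)$, for $f$ homogeneous, gives $\varphi_d(x_i\cdot f)=x_i\cdot\varphi_d(f)$. Hence $\dim\TT_{[I]}\le\sum_d\dim\TT_d$. Since $N$ lives in weights $\ge1$ and $M/N$ in weights $\le1$, we have $\TT_d=0$ for $d>0$ and $\TT_0=\Hom_K(W,M_1/W)$.
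\end{proof}

\subsection{Trivial tangent vectors}\label{ssec:trivial}
Let $\Delta_i$ be the set of monomials of weight less than $\wt(x_i)$, and let $\sigma=\sum_i|\Delta_i|$. Write $\partial_i=\partial/\partial x_i$. For $m\in\Delta_i$, we claim that the lowest homogeneous component $\delta_{i,m}$ of $m\partial_i$ has degree $d=\wt(m)-\wt(x_i)<0$.

If $x_i\in Y$, then $\Delta_i=\{1\}$, and $\delta_{i,1}=\partial_i$ is homogeneous of degree $-1$. If $x_i\notin Y$, then $e(m)>e_i$. The operator $m\partial_i$ sends a monomial $x_iu$ to a multiple of $mu$, and
\[
\wt(mu)-\wt(x_iu)-d=\max\{e(m)-e(u),0\}-\max\{e_i-e(u),0\}.
\]
This is non-negative, and vanishes exactly when $e(u)\ge e(m)$. So $\delta_{i,m}(x_iu)=mu$ when $e(u)\ge e(m)$, and $\delta_{i,m}$ kills all other monomials. Those other monomials span a submodule of $M$, and the quotient is cyclic with the same annihilator as $m$. Thus for $x_i\notin Y$, \emph{$\delta_{i,m}$ is a module homomorphism $M\to M'$} that sends $x_i$ to $m$ and the other variables to $0$.

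By Lemma \ref{lem:upper}, each $\delta_{i,m}$ induces an element of $\TT_d$. We call the linear combinations of these elements \textbf{trivial}.

\begin{lem}\label{lem:indep}
Assume $V\cdot W=M_2$. Let $\delta$ be a linear combination of the $\delta_{i,m}$ of one degree.
\begin{enumerate}
\item[(i)] If $\delta(W)\subseteq YM$, then no $\partial_i$ with $x_i\in Y$ occurs in $\delta$, so $\delta$ is an endomorphism of $M$.
\item[(ii)] An endomorphism of $M$ that kills $W$ is zero.
\item[(iii)] If $\delta(W)=0$, then all coefficients of $\delta$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_i\in Y$, let $c$ be the coefficient of $\partial_i$, and put $m=x_1^{e_1}x_i$. Then $\delta(\widetilde m)^X=cx_1^{e_1}$, which gives (i). An endomorphism that kills $W$ kills $M_k$ for all $k\geq 2$, and $x_n$ acts injectively on $M$; this gives (ii). For (iii), combine (i) and (ii) and evaluate at the variables.
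\end{proof}

\subsection{Reduction to degree $-1$}

\begin{lem}\label{lem:lower}
If $V\cdot W=M_2$ and every element of $\TT_{-1}$ is trivial, then so is every element of $\TT_d$, for all $d<0$.
\end{lem}

\begin{proof}
Let $\varphi\in\TT_d$ with $d\le-2$, and put $a=x_{n-1}$, $b=x_n$. By descending induction, $a\varphi=\delta$ and $b\varphi=\delta'$ on $W$, for combinations $\delta,\delta'$ of degree $d+1$. These are equalities in $M$, since the values have weight $\le0$. By Lemma \ref{lem:indep}, $\delta$ and $\delta'$ are endomorphisms and $b\delta=a\delta'$. Evaluating at $x_i$ shows that $a$ divides $m$ whenever $\delta_{i,m}$ occurs in $\delta$, and then $\delta_{i,m}=a\delta_{i,m/a}$. Cancelling $a$, we see that $\varphi$ agrees with a trivial element on $W$, hence on $N$.
\end{proof}

\section{An irreducible locus containing $[I]$}\label{sec:locus}

\begin{prop}\label{prop:criterion}
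Suppose that, for one choice of $W'$ and $\gamma$, we have $V\cdot W=M_2$ and every element of $\TT_{-1}$ is trivial. Then $\GG$ lies on an elementary component of dimension $\lambda\tau+\sigma$, and $H^\mu$ is smooth at $[I]$ and at a general point of $\GG$.
\end{prop}

\begin{proof}
The monomials in $\Delta_i$ involve only variables after $x_i$. So every substitution $x_i\mapsto x_i+\sum_{m\in\Delta_i}c_{i,m}m$ is an automorphism of $R$. Applying these to the ideals in $\GG$ gives a morphism
\[
\mathcal F\colon\mathbb A^\sigma\times\GG\to H^\mu ,
\]
whose image consists of subschemes supported at one point. Its derivative at $(0,I)$ sends the coordinate directions of $\mathbb A^\sigma$ to the maps induced by the $m\partial_i$. On the tangent space of $\GG$ it is the inclusion of $\Hom_K(I/\m J,J/I)$, which has degree $0$.

The derivative is injective: in a linear relation involving some $m\partial_i$, the terms of lowest degree would contradict Lemma \ref{lem:indep}(iii). So the closure $E$ of the image of $\mathcal F$ has dimension $\lambda\tau+\sigma$. By Lemmas \ref{lem:upper} and \ref{lem:lower}, $\dim\TT_{[I]}\le\lambda\tau+\sigma$. Hence $H^\mu$ is smooth at $[I]$, and $E$ is the component through $[I]$. Having one point of support is a closed condition, so $E$ is elementary. Finally, smoothness is an open condition and $\GG$ is irreducible.
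\end{proof}

\section{Tangent vectors of degree $-1$}\label{sec:minusone}

\subsection{Edges}
Let $E$ be the span of two or more variables. An \textbf{edge} of $S^dE$ is a pair of monomials $\{vu,v'u\}$ in $S^dE$, where $v\ne v'$ are variables. A linear map $\psi\colon S^dE\to R$ \textbf{respects} this edge if $v'\psi(vu)=v\psi(v'u)$.

\begin{lem}\label{lem:edges}
If the edges respected by $\psi$ connect all monomials of $S^dE$, then $\psi$ is multiplication by a polynomial. In particular, $\psi=0$ if its values have degree less than $d$ in the variables of $E$.
\end{lem}

\begin{proof}
The rational function $\psi(m)/m$ is the same for all monomials $m$. Its denominator divides both $v^d$ and $v'^{\,d}$.
\end{proof}

\subsection{Two conditions on $W$}
We write $\equiv$ for congruence modulo $W$. On $M'_1$ this is congruence modulo $W'$, and $M_1/W=M'_1/W'$. For a linear map $f$ from a subspace of $V$ to $M$, put
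\[
df(v,v')=v\cdot f(v')-v'\cdot f(v).
\]
This is the Koszul differential, and
\begin{equation}\label{eq:koszul}
v_1\cdot df(v_2,v_3)-v_2\cdot df(v_1,v_3)+v_3\cdot df(v_1,v_2)=0 .
\end{equation}
We will use the following conditions.
\begin{enumerate}
\item[(A)] If $f\colon X\to M^X_0$ has $df\equiv0$, then $f(x)=xh$ for some $h\in R$.
\item[(B)] If $f\colon V'\to M'_0$ has $df\equiv0$, then $f(v)=v\cdot h$ for some $h\in M'_{-1}$.
\end{enumerate}
Say that $L\subseteq M_1$ has \textbf{no $E$-syzygy} if the action $E\otimes L\to M_2$ is injective.

\begin{lem}\label{lem:AB}
The conclusions of {\rm(A)} and {\rm(B)} hold whenever $df=0$. Condition {\rm(A)} holds if $L=W\cap XM_0^X$ is zero, or if $\dim X=3$ and $L$ has no $X$-syzygy. Condition {\rm(B)} holds if $W'$ is zero, or if $\dim V'=3$ and $W'$ has no $V'$-syzygy.
\end{lem}

\begin{proof}
Suppose $df=0$. For (A), use Lemma \ref{lem:edges}. For (B), $x_{n-1}f(x_n)=x_nf(x_{n-1})$ gives $f(x_n)=x_nh$, and then $x_nf(v)=x_n(v\cdot h)$ for all $v$. Under any of the listed hypotheses, $df\equiv0$ implies $df=0$, either trivially or by \eqref{eq:koszul}.
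\end{proof}

\subsection{Eliminating the front variables}
Let $\varphi\in\TT_{-1}$. It maps $W$ to $M_0$, and $M_2$ to $M_1/W$. For $m\in M_1^X$, $x\in X$, and $v\in V'$, linearity gives
\begin{equation}\label{eq:lin}
\varphi(xm)\equiv x\varphi(\widetilde m)^X,\qquad
\varphi(vm)-\varphi(v\cdot\gamma(m))\equiv v\cdot\varphi(\widetilde m).
\end{equation}
Put
\[
U=W'+\gamma(S^{e_1+1}X)\subseteq M'_1 .
\]

\begin{prop}\label{prop:front}
Assume {\rm(A)}. After subtracting a trivial element from $\varphi$, the following hold, for some linear function $\ell\colon V\to K$ that vanishes on $X+Y$.
\begin{enumerate}
\item[(i)] $\varphi(W')^X=0$, and there is a linear map $h$ with $\varphi(\widetilde{xq})^X=xh(q)$ for $x\in X$, $q\in S^{e_1}V$.
\item[(ii)] $\varphi(\widetilde{pv})^X=\ell(v)p$ for $p\in S^{e_1}X$, $v\in V$.
\item[(iii)] There is a linear map $U\to M'_0$, written $u\mapsto\widehat u$, such that
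\begin{equation}\label{eq:hat}
\varphi(v\cdot u)\equiv\ell(v)u+v\cdot\widehat u\qquad(u\in U,\ v\in V').
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $w\in W'$ we have $x\varphi(w)^X\equiv\varphi(x\cdot w)=0$. Apply (A) to the map sending $x_1$ to $\varphi(w)^X$ and the other front variables to $0$. This gives $\varphi(w)^X=0$. Next let $f(x)=\varphi(\widetilde{xq})^X$. By \eqref{eq:lin}, $x'f(x)\equiv\varphi(xx'q)$ is symmetric in $x$ and $x'$, so (A) applies to $f$.

(ii) By (i), the map $p\mapsto\varphi(\widetilde{pv})^X$ respects all edges of $S^{e_1}X$, so it is multiplication by a scalar $\ell(v)$. Likewise $p\mapsto\varphi(\widetilde p)^X$ respects all edges of $S^{e_1+1}X$ and lowers degree, so $\ell(X)=0$. Subtracting $\sum_{x_i\in Y}\ell(x_i)\partial_i$ from $\varphi$ makes $\ell(Y)=0$. Part (i) holds for every $\varphi$, so it persists.

(iii) It suffices to find $\widehat u$ for $u$ in a spanning set. For $u\in W'$ take $\widehat u=\varphi(u)$. Let $u=\gamma(q)$, where $q=xp\in S^{e_1+1}X$. By \eqref{eq:lin} and (ii), $\varphi(vq)\equiv\ell(v)q\equiv\ell(v)u$ and $\varphi(\widetilde q)\in M'_0$. The second relation in \eqref{eq:lin} shows that $\widehat u=-\varphi(\widetilde q)$ works.
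\end{proof}

We always normalize $\varphi$ in this way. The normalization is preserved on subtracting a combination $\eta$ of the $\delta_{i,m}$ with $x_i\notin Y$; this replaces $\widehat u$ by $\widehat u-\eta(u)$. If $V'=Y$, then $\ell=0$ automatically.

When $e_1=1$, define $\gamma_x\colon V'\to M'_1$, for $x\in X$, by $\gamma_x(v)=\gamma(xv)$. The maps $\gamma|_{S^2X}$, $\gamma_{x_1}$, $\gamma_{x_2},\dots$ can be chosen independently of one another.

\begin{lem}\label{lem:span}
We have $V\cdot W=M_2$ if $M'_2$ is spanned by $V'\cdot U$ together with, when $e_1=1$, the values of the $d\gamma_x$.
\end{lem}

\begin{proof}
The space $V\cdot W$ contains $X\cdot W=XM_1^X$, which contains $V'S^{e_1+1}X$. Hence it contains $V'\cdot U$. When $e_1=1$ it also contains $v'\cdot\widetilde{xv}-v\cdot\widetilde{xv'}=d\gamma_x(v,v')$. Once it contains $M'_2$, it contains $VM_1^X=M_2^X$ as well.
\end{proof}

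\begin{prop}\label{prop:back}
Assume $e_1=1$, {\rm(A)}, {\rm(B)}, and $\ell=0$. For each $x\in X$ there is a linear map $f_x\colon V'\to M'_0$ with
\begin{equation}\label{eq:dgamma}
\varphi\circ d\gamma_x\equiv df_x .
\end{equation}
If moreover $\varphi$ vanishes on $M'_2$, then $\varphi$ is trivial.
\end{prop}

\begin{proof}
By Proposition \ref{prop:front}, $\varphi(W)\subseteq M'_0$. Put $f_x(v)=-\varphi(\widetilde{xv})$. Take $m=xv'$ in the second relation of \eqref{eq:lin} and antisymmetrize in $v,v'$. This gives \eqref{eq:dgamma}.

Suppose $\varphi$ vanishes on $M'_2$. By (B), $f_x(v)=v\cdot h_x$. Subtract from $\varphi$ the combination of the $\delta_{i,m}$, $x_i\in X$, that sends each $x_i$ to $-h_{x_i}$. It kills $M'$, and now $\varphi(\widetilde{xv})=0$ for $v\in V'$.

The rest of $W$ is spanned by elements $w\in W'$ and $w=\widetilde q$ with $q\in S^2X$. For these, $v\cdot\varphi(w)\equiv0$ for all $v\in V'$, since $\varphi$ vanishes on $M'_2$ and, by \eqref{eq:lin}, on $XM_1^X$. Apply (B) to the map sending $x_n$ to $\varphi(w)$ and the other variables to $0$. We get $\varphi(w)=0$. Finally, \eqref{eq:lin} shows that $\varphi$ vanishes on $M_2^X$.
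\end{proof}

The relation \eqref{eq:dgamma} has a useful special case. Let $V'$ be spanned by three variables $v_1,v_2,v_3$, and let $u\in M'_1$ be a monomial. We say that $x$ \textbf{supplies the edge} $\{v_1u,v_2u\}$ if $v_1,v_2\in Y$, $\gamma_x(v_1)=\gamma_x(v_2)=0$, and $\gamma_x(v_3)=u$. Then $v_1u$ and $v_2u$ are values of $d\gamma_x$, and \eqref{eq:koszul} and \eqref{eq:dgamma} give
\begin{equation}\label{eq:supply}
v_1\varphi(v_2u)-v_2\varphi(v_1u)\in V'\cdot W'
\end{equation}
for any representatives of $\varphi(v_1u)$ and $\varphi(v_2u)$ in $M'_1$.

\section{Examples of generic distinguished ideals}\label{sec:examples}

We now prove Theorems \ref{thm:main} and \ref{thm:family} by checking the hypotheses of Proposition \ref{prop:criterion}. When $e_1=1$, it suffices to verify (A), (B), and the hypothesis of Lemma \ref{lem:span}, and then to show that $\ell=0$ and that $\varphi$, after subtraction of a trivial element, vanishes on $M'_2$.

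In rows 3, 5, 6, and 7 we will name spaces $W'\subseteq U$ with $\dim U/W'=\dim S^2X$. We let $\gamma$ map $S^2X$ isomorphically onto a complement of $W'$ in $U$. Then $W\cap S^2X=0$, so (A) holds. Any $\gamma_{x_i}$ that is not specified is arbitrary.

\subsection{Shape $(n,\kappa,2,s)$: rows 1 and 2}\label{ssec:family}
We prove Theorem \ref{thm:family}. Rows 1 and 2 are the cases $(n,\kappa,s)=(5,2,3)$ and $(5,2,5)$.

Here $V'=Y$, $M'_1=S^sY$, and $W'=0$, so (B) holds. By hypothesis $\dim S^2X\ge\dim S^sY\ge4$. Choose a surjection $\gamma\colon S^2X\to S^sY$ three of whose coordinates, viewed as symmetric matrices, are the identity, a diagonal matrix with distinct entries, and the all-ones matrix. If $f\colon X\to X$ has $df\equiv0$, then the matrix of $f$ is symmetric and commutes with the last two matrices. So it is scalar, and (A) holds.

Since $U=S^sY$, Lemma \ref{lem:span} applies. By \eqref{eq:hat}, the map $\varphi\colon S^{s+1}Y\to S^sY$ respects every edge, so it is zero. \qed

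\begin{rem}
This argument uses only (A) and the surjectivity of $\gamma|_{S^2X}$. For the particular ideal printed in \cite[Sec.\ 8.1]{H1}, that map is surjective, and its kernel is spanned by
\[
x_2^2-x_3^2\quad\text{and}\quad 2x_1^2-x_1x_2-2x_1x_3-x_2^2-2x_2x_3 .
\]
These quadrics are coprime, so they have no $X$-syzygy. Hence that ideal is generic too.
\end{rem}

\subsection{Shape $(6,3,2,3)$: row 3}
Write $V'=Y=\langle a,b,c\rangle$. Take $W'=0$, so that (B) holds, and
\[
U=\langle a^3,\ a^2b,\ b^3,\ b^2c,\ c^3,\ c^2a\rangle .
\]
By \eqref{eq:hat}, $\varphi\colon S^4Y\to S^3Y$ respects the edges $\{vu,v'u\}$ for these six monomials $u$. These edges connect the set $\{a^4,a^3b,a^3c,a^2b^2,a^2bc\}$, and likewise its two cyclic shifts. The three sets contain all fifteen quartic monomials, so $YU=S^4Y$. Let $x_1$ and $x_2$ supply the edges $\{a^2bc,ab^2c\}$ and $\{ab^2c,abc^2\}$. These join the three sets, so $\varphi(S^4Y)=0$ by \eqref{eq:supply} and Lemma \ref{lem:edges}. \qed

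\subsection{Shape $(6,3,3,4)$: row 4}
Here $e_1=2$, $V'=Y=\langle a,b,c\rangle$, and $W'=0$. A general map $\gamma\colon XS^2V\to S^4Y$ has the following three properties.

\smallskip
(1) \emph{Condition {\rm(A)} holds.} The space $L$ of Lemma \ref{lem:AB} is a general $13$-dimensional subspace of the $28$-dimensional space $VS^2X$. Having no $X$-syzygy is an open condition. It holds for the span of the thirteen monomials $x_1x_2x_3$ and $x_i^3,\,x_i^2a,\,x_i^2b,\,x_i^2c$ $(i\le3)$, whose products with $x_1,x_2,x_3$ are distinct.

\smallskip
(2) \emph{We have $YU=S^5Y$, and if $\psi\colon S^5Y\to S^4Y$ and $\chi\colon S^3X\to S^3Y$ are linear maps with $\psi(y\gamma(q))=y\chi(q)$ for all $y\in Y$, $q\in S^3X$, then both are zero.} These are open conditions on $\gamma$. They hold when $U$ is spanned by the ten monomials
\[
a^4,\quad a^3b,\quad a^2bc,\quad ab^2c,\quad ab^3,\quad b^4,\quad b^2c^2,\quad a^2c^2,\quad ac^3,\quad c^4 .
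\]
Indeed, for each $u$ after the first, the triple $\{au,bu,cu\}$ shares exactly one monomial with the earlier triples. So the triples cover and connect all $3+2\cdot9=21$ quintic monomials, and Lemma \ref{lem:edges} applies.

\smallskip
(3) \emph{There are no non-zero $v\in V$, $y\in Y$ with $\gamma(vS^2X)\subseteq yS^3Y$.} For fixed $v$ and $y$, the inclusion imposes $6\cdot5=30$ independent linear conditions on $\gamma$, while $\dim(\mathbb P^5\times\mathbb P^2)=7$.

\smallskip
By (2), Lemma \ref{lem:span} applies, and $\varphi(S^5Y)=0$ by \eqref{eq:hat}. Let $h\colon S^2V\to V$ be as in Proposition \ref{prop:front}. It vanishes on $XV$, because $\ell=0$. For $x,x'\in X$ and $y\in Y$, compute $\varphi(xx'y^2)$ by each relation in \eqref{eq:lin}:
\[
\gamma\big(xx'h(y^2)\big)=y\,\varphi(\widetilde{xx'y})\in yS^3Y .
\]
By (3), $h(y^2)=0$ for all $y$. Hence $h=0$ and $\varphi(W)\subseteq S^3Y$.

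Now \eqref{eq:lin} says that $\varphi(xm)=0$ and $\varphi(ym)=y\varphi(\widetilde m)$. Therefore $\varphi(\widetilde m)=0$ for $m\in VS^2X$. Also, the map $q\mapsto\varphi(\widetilde{x_iq})$ respects all edges of $S^2Y$, so it is multiplication by some $k_i\in Y$. Thus $\varphi$ is the trivial element given by $x_i\mapsto k_i$ $(i\le3)$. \qed

\subsection{Hilbert function $(1,6,10,10,5,0)$}

\subsubsection{First case: row 5}
Write $V'=Z\oplus Y$, with $Z=\langle z_1,z_2\rangle$ and $Y=\langle a,b\rangle$. Let $P_{ij}$ be the space of forms of degree $i$ in $Z$ and $j$ in $Y$. Then $Z\cdot K[Y]=0$, and
\[
M'_0=P_{20}\oplus P_{11}\oplus S^3Y,\qquad M'_1=P_{30}\oplus P_{21}\oplus P_{12}\oplus S^4Y .
\]
Let $Q=\langle a^4,a^2b^2,b^4\rangle$ and $u_0=z_1^3+z_2^3$. Choose $g\colon P_{30}\oplus P_{12}\to Q$ such that $g|_{P_{30}}$ has kernel $Ku_0$, $g(z_iab)=b^4$, and $g(z_ia^2)=g(z_ib^2)=0$. Take
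\[
W'=\{u-g(u)\mid u\in P_{30}\oplus P_{12}\},\qquad U=P_{30}\oplus P_{12}\oplus Q .
\]
Then $V'\cdot U=M'_2$. Define $\gamma_{x_1}$ by
\[
z_1\mapsto0,\qquad z_2\mapsto z_1^2a+z_1z_2b+a^3b,\qquad a\mapsto z_1^2b,\qquad b\mapsto z_1z_2a .
\]
Define $\gamma_{x_2}$ by exchanging $z_1$ with $z_2$ and replacing $a^3b$ by $ab^3$. For $\omega=d\gamma_{x_1}$ we have
\begin{equation}\label{eq:omega}
\begin{gathered}
\omega(z_1,z_2)=z_1^3a+z_1^2z_2b,\qquad \omega(a,z_1)=-z_1^3b,\qquad \omega(b,z_1)=-z_1^2z_2a,\\
\omega(a,z_2)=z_1^2a^2+z_1z_2ab+a^4b-z_1^2z_2b,\\
\omega(b,z_2)=z_1^2ab+z_1z_2b^2+a^3b^2-z_1z_2^2a .
\end{gathered}
\end{equation}
We identify $M'_1/W'$ with $P_{21}\oplus S^4Y$, and let $\pi$ be the projection to $P_{21}$. For $p\in M'_0$, $z\in Z$, and $y\in Y$, we have $\pi(z\cdot p)=zp_{11}$ and $\pi(yp)=yp_{20}$, where subscripts denote components.

\smallskip
\emph{Step 1: condition {\rm(B)}.} Let $f\colon V'\to M'_0$ satisfy $\pi\,df=0$. The pairs $(a,b)$, $(z_1,z_2)$, and $(y,z)$ give, respectively,
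\[
f(y)_{20}=0,\qquad f(z)_{11}=zy_0,\qquad \big(f(y)_{11},f(z)_{20}\big)=(yz_0,zz_0),
\]
for some $y_0=\alpha a+\beta b$ and $z_0\in Z$. Subtracting $v\mapsto vz_0$ does not change $df$. So we may assume $f(Y)\subseteq S^3Y$ and $f(z)=zy_0+f'(z)$, with $f'(z)\in S^3Y$. Then $df(y,z)\equiv g(yzy_0)+yf'(z)$. Reading the values of $df$ modulo $W'$ as elements of $S^4Y$, we obtain
\begin{equation}\label{eq:step1}
df(z_1,z_2)=0,\qquad b\,df(a,z_i)-a\,df(b,z_i)=b^4(\beta b-\alpha a)\quad(i=1,2).
\end{equation}
If $df\equiv0$, then $y_0=0$, so $df$ takes values in $S^4Y\cap W'=0$. Lemma \ref{lem:AB} now gives (B).

\smallskip
\emph{Step 2: $\ell=0$, and $\widehat u\in S^3Y$ for $u\in Q$.} Let $u\in Q$ and $z\in Z$. Since $z\cdot u=0$, relation \eqref{eq:hat} gives $\widehat u_{11}=0$ and $g(z\widehat u_{20})=-\ell(z)u$. Take $z\ne0$ with $\ell(z)=0$. Then $z\widehat u_{20}\in Ku_0$ for all $u\in Q$, so $\widehat u_{20}=0$ for some non-zero $u\in Q$. This forces $\ell=0$. Then $Z\widehat u_{20}\subseteq Ku_0$ for every $u\in Q$, so $\widehat u_{20}=0$.

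\smallskip
\emph{Step 3: $\widehat u\in S^3Y$ for all $u\in U$.} By \eqref{eq:hat}, $v\cdot\widehat u\equiv v'\cdot\widehat{u'}$ whenever $v\cdot u=v'\cdot u'$. Apply $\pi$ to these relations and use Lemma \ref{lem:edges}. We find that $\widehat u_{11}=0$ on $P_{30}$, that $\widehat u_{20}=0$ on $P_{12}$, and that $(\widehat{zq})_{11}=z\theta(q)$ for a linear map $\theta\colon S^2Y\to Y$. Thus
\[
\pi\varphi(yu)=y\widehat u_{20}\ \ (u\in P_{30}),\qquad \pi\varphi(rq)=r\theta(q)\ \ (r\in S^2Z,\ q\in S^2Y),\qquad \pi\varphi(S^5Y)=0 .
\]
Put
\[
D(r)=z_2(\widehat{z_1r})_{20}-z_1(\widehat{z_2r})_{20},\qquad D'(y)=b\theta(ay)-a\theta(by).
\]
The $S^4Y$-component of $z_2\cdot\widehat{z_1r}\equiv z_1\cdot\widehat{z_2r}$ shows that $D(r)\in Ku_0$. The expression
\[
bz_2\Phi(a,z_1)-az_2\Phi(b,z_1)-bz_1\Phi(a,z_2)+az_1\Phi(b,z_2)
\]
vanishes identically for $\Phi(y,z)=\pi\,df(y,z)=yf(z)_{20}-zf(y)_{11}$. By \eqref{eq:dgamma} it vanishes for $\Phi=\pi\varphi\omega$. Substituting \eqref{eq:omega} gives
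\[
z_1^3D'(a)+z_1^2z_2D'(b)+b^2D(z_1^2)-a^2D(z_1z_2)=0 .
\]
Since $z_1^3$, $z_1^2z_2$, $u_0$ are linearly independent, $D'=0$ and $D(z_1^2)=D(z_1z_2)=0$. The same computation for $x_2$ gives $D(z_2^2)=0$. By Lemma \ref{lem:edges}, $\theta=0$, and $\widehat u_{20}=0$ on $P_{30}$.

\smallskip
\emph{Step 4: conclusion.} Now $\varphi(z\cdot u)=0$ and $\varphi(yu)=y\widehat u\in S^4Y$ for $u\in U$. So $\pi\,df_x=0$, and \eqref{eq:step1} holds with $\varphi\omega$ in place of $df$. Put $B_j=\widehat u$ for $u=z_1^{3-j}z_2^j$. The first equation of \eqref{eq:step1}, and the second with $i=1$, read
\[
aB_0+bB_1=0,\qquad a^2B_1-b^2B_0=b^4(\beta b-\alpha a).
\]
So $B_0=bk$ and $B_1=-ak$ for a quadric $k$, and $b^4$ divides $(a^3+b^3)k$. Hence $B_0=B_1=0$ and $\alpha=\beta=0$. In the same way, $x_2$ gives $B_2=B_3=0$.

The case $i=2$ of \eqref{eq:step1} now says that $\varphi$ respects the edge $\{a^4b,a^3b^2\}$. Similarly, $x_2$ gives the edge $\{a^2b^3,ab^4\}$. The other three edges of $S^5Y$ come from $Q$, so $\varphi(S^5Y)=0$. Finally, $q\mapsto\widehat{z_iq}$ respects the edges of $S^2Y$, so it is multiplication by some $k_i\in Y$. After subtracting the trivial element given by $z_i\mapsto k_i$, we have $\varphi(M'_2)=0$. \qed

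\subsubsection{Second case: row 6}
Write $V'=Y=\langle a,b,c\rangle$. Let $U$ be spanned by the twelve quartic monomials not divisible by $abc$. Every quintic monomial has an exponent $\le1$, so $YU=S^5Y$. Let $W'$ be spanned by
\begin{align*}
w_1&=a^4+tb^3c,&w_2&=b^4+tc^3a,&w_3&=c^4+ta^3b,\\
w_4&=a^2b^2+tc^3b,&w_5&=b^2c^2+ta^3c,&w_6&=c^2a^2+tb^3a,
\end{align*}
where $t\in K$ is general. For $t=0$ the eighteen products $aw_i,bw_i,cw_i$ are distinct monomials. So $W'$ has no $Y$-syzygy for general $t$, and (B) holds. The spaces $U$ and $W'$ are invariant under the shift $a\to b\to c\to a$, so each conclusion below remains valid after shifting.

By \eqref{eq:hat} and (B), there is a quadric $q_a$ with $\widehat{ya^3}=yq_a$ for $y\in Y$, and similarly there are $q_b$ and $q_c$. For $u=a^2b^2$, relation \eqref{eq:hat} gives
\begin{equation}\label{eq:mid}
a\widehat u\equiv b^2q_a,\qquad b\widehat u\equiv a^2q_b .
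\end{equation}
Hence $b^3q_a-a^3q_b\in aW'+bW'$.

Modulo $(a^3,b^3)$, the products $aw_1,bw_1,bw_5,aw_6$ vanish. The other eight products $aw_i,bw_i$ become non-zero multiples of monomials, which are distinct except that $aw_4$ and $bw_2$ agree. Therefore
\[
b^3q_a-a^3q_b=\xi_1aw_1+\xi_2bw_1+\xi_3bw_5+\xi_4aw_6+\xi_5(aw_4-bw_2)
\]
for some scalars $\xi_i$. That is,
\begin{align*}
q_a&=t\xi_1\,ac+t\xi_2\,bc+\xi_3\,c^2+t\xi_4\,a^2-\xi_5\,b^2,\\
-q_b&=\xi_1\,a^2+\xi_2\,ab+t\xi_3\,bc+\xi_4\,c^2+\xi_5\,b^2 .
\end{align*}
Since $q_a$ has no term $ab$, shifting shows that $q_b$ has no term $bc$, so $\xi_3=0$. Then $q_a$ has no term $c^2$, so $q_b$ has no term $a^2$, and $\xi_1=0$. Then $q_a$ has no term $ac$, so $q_b$ has no term $ab$, and $\xi_2=0$.

We are left with $q_a=\alpha_aa^2+\beta_ab^2$ and its shifts, where $\beta_a=\alpha_b$ and $\alpha_a=-t\beta_b$. Thus $\alpha_a=-t\alpha_c$, and going around the cycle gives $(1+t^3)\alpha_a=0$. So $q_a=q_b=q_c=0$. By \eqref{eq:mid}, $a\widehat u$ and $b\widehat u$ lie in $W'$. Since $W'$ has no $Y$-syzygy, $\widehat u=0$. So $\widehat u=0$ for all $u\in U$, and $\varphi(S^5Y)=0$. \qed

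\subsubsection{Third case: row 7}
Write $V'=\langle z,a,b\rangle$ and $Y=\langle a,b\rangle$. Then $M'=F\oplus G$, where $F=zK[z,a,b]$, $G=K[a,b]$, and $z\cdot G=0$. Take
\[
W'=\langle zb^2,\ z^3+b^5\rangle,\qquad
U=\langle za^2,\ zab,\ z^2a,\ zb^2,\ z^3,\ a^5,\ a^3b^2,\ b^5\rangle .
\]
Let $x_1,x_2,x_3$ supply the edges $\{au,bu\}$ for $u=a^4b,\ a^2b^3,\ ab^4$. The space $V'\cdot U$ contains every monomial of $M'_2$ except $a^2b^4$, and that monomial is a value of $d\gamma_{x_2}$. So Lemma \ref{lem:span} applies. The forms $zb^2$ and $z^3$ have no $V'$-syzygy. Hence $W'$ has none, (B) holds, and $(V'\cdot W')\cap G=0$.

For $u\in U\cap G$, relation \eqref{eq:hat} gives $\ell(z)u+z\cdot\widehat u\in W'$, and $z\cdot\widehat u$ is divisible by $z^2$. Taking $u=a^5$ shows that $\ell=0$. It follows that $z\cdot\widehat u=0$, so $\widehat u\in G$ for all $u\in U\cap G$.

Next consider $F$. By \eqref{eq:hat} and (B), we have $\widehat{zav}=v\cdot(\alpha z+h)$ for $v\in V'$, with $\alpha\in K$ and $h\in S^3Y$. Evaluating $\varphi$ at $z^3a$ and $zab^2$ gives
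\[
a\,\widehat{z^3}\equiv\alpha z^3,\qquad a\,\widehat{zb^2}\equiv b^2(\alpha z+h).
\]
No element of $W'$ involves $a$. So the first congruence forces $\widehat{z^3}=0$ and $\alpha=0$. In the second, the difference of the two sides has $F$-component divisible by $a$, so the difference is zero. Hence $h=ak$ and $\widehat{zb^2}=b^2k$ for some $k\in S^2Y$. After subtracting the trivial element given by $z\mapsto k$, we have $\widehat u=0$ on $U\cap F$. So $\varphi$ vanishes on $F\cap M'_2$.

It remains to treat $G\cap M'_2=S^6Y$. For each sextic monomial $m\ne a^2b^4$, relation \eqref{eq:hat} gives a representative of $\varphi(m)$ in $G$. Let $p\in M'_1$ represent $\varphi(a^2b^4)$, and let $p^F$ be its $F$-component. By \eqref{eq:supply} with $u=a^2b^3$, the form $ap^F$ lies in the ideal $(zb^2,z^3)$. So $p^F\in\langle zb^2,z^3\rangle$, and we can change $p$ by an element of $W'$ to make $p\in G$.

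Thus $\varphi$ lifts to a linear map $S^6Y\to S^5Y$. It respects the three edges coming from $U\cap G$. It also respects the three supplied edges, by \eqref{eq:supply} and the equality $(V'\cdot W')\cap G=0$. These are all six edges of $S^6Y$, so $\varphi(S^6Y)=0$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{GGGL} F.~Giovenzana, L.~Giovenzana, M.~Graffeo, and P.~Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, arXiv:2507.02789.

\bibitem{Hai} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math.\ \textbf{193} (1998), 201--224.

\bibitem{Har} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem{H1} M.~Huibregtse, \emph{Some elementary components of the Hilbert scheme of points}, Rocky Mountain J.\ Math.\ \textbf{47} (2017), 1169--1225; arXiv:1407.1440.

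\bibitem{H2} M.~Huibregtse, \emph{More elementary components of the Hilbert scheme of points}, Rocky Mountain J.\ Math.\ \textbf{53} (2023), 1865--1888.

\bibitem{IE} A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math.\ \textbf{36} (1978), 145--188.

\bibitem{J} J.~Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J.\ London Math.\ Soc.\ \textbf{100} (2019), 249--272.

\bibitem{SS} M.~Satriano and A.~P.~Staal, \emph{Small elementary components of Hilbert schemes of points}, Forum Math.\ Sigma \textbf{11} (2023), e45.

\bibitem{Sh} I.~R.~Shafarevich, \emph{Deformations of commutative algebras of class $2$}, Leningrad Math.\ J.\ \textbf{2} (1991), 1335--1351.

\end{thebibliography}

\end{document}
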